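\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{{\tt arXiv:#1}}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Hs}{\mathrm{H}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\Sc}{\mathbf{S}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\LL}{\mathbf{L}}
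\newcommand{\TT}{\mathbf{T}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\lw}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\title{A short construction of Pieri resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give short proofs of the theorems of Sam and Weyman on Pieri
  resolutions for classical groups. An induction on the number of
  variables shows, with no computation of coefficients, that Pieri
  maps can be scaled to compose like monomials. The minimal free
  resolution of the cokernel of a Pieri map can then be written down,
  differentials included, and its exactness checked directly. The case
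  of several Pieri maps reduces to a monomial ideal. For the
  orthogonal and symplectic groups, minimality follows from a degree
  estimate.
\end{abstract}

\tableofcontents

\section*{Introduction.}

The subject of this paper is a family of equivariant free resolutions
found by Sam and Weyman \cite{sw}. It contains the pure resolutions of
Olver \cite[Theorem 8.11]{olver} and of Eisenbud, Fl\o ystad, and
Weyman \cite{efw}. Our aim is to derive it from as little as possible.

Let $V$ be a vector space of dimension $n$ over a field $K$ of
characteristic zero, and put $A=\Sym(V)$. A {\bf Pieri map} is a
nonzero $\GL(V)$-equivariant map of $A$-modules
\[
A\otimes\Sc_\beta V\to A\otimes\Sc_\alpha V .
\]
The main theorem of \cite{sw} for the general linear group
\cite[Theorem 2.12]{sw} lists the terms of the minimal free resolution
of its cokernel. The main theorem for the other classical groups
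\cite[Theorem 3.6]{sw} transfers such resolutions to the orthogonal and
symplectic groups and says when the result is minimal. We prove both
in full, as Theorems~\ref{main} and~\ref{classical}.

The original proof of the first theorem has four stages. A computation
with Olver's formula on tableaux shows that certain composites of Pieri
maps are nonzero. A double induction then builds mapping cones for
modules with several relations. These cones are worked out when each
relation occupies one column. Finally, another induction produces a
nonminimal resolution of the desired module, and the terms that survive
cancellation are identified by a bijection.

Our proof has two steps, and it uses only Pieri's formula and basic
highest weight theory. In Section~\ref{sec:compose} we evaluate a Pieri
map at one point and lift the result to a Pieri map in $n-1$
variables. This shows at once that the composites are nonzero and that
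all the scalars involved can be taken to be $1$ (Lemma~\ref{compose}).
In Section~\ref{sec:one} we define the differentials by the Koszul sign
rule and check exactness on each isotypic component. No auxiliary
resolutions are needed.

Section~\ref{sec:several} treats the cokernel of a sum of Pieri maps
with a common target. The resolution given for it in
\cite[Theorem 2.7]{sw} need not be minimal. We obtain the minimal one
by resolving a monomial ideal and discarding the terms whose
multidegree is not a partition.

Section~\ref{sec:classical} deals with the orthogonal and symplectic
groups. The construction is that of \cite{sw}, and so are the two
standard tools, Bott's theorem and the geometric technique. The proof
of minimality in \cite{sw} goes type by type through the
representations that occur. In type B it needs a nonsplitting argument,
again based on Olver's formula. We use only the degrees of the
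generators, and one inequality covers all three types.

The statement of Lemma~\ref{compose} is not new. Olver \cite[\S 8]{olver}
obtained commuting Pieri maps by normalizing his explicit formulas, and
further formulas are given in \cite{hms}. Commutativity relations of
the same kind describe homogeneous bundles on projective space
\cite[Corollary 8.5]{or} and equivariant torsion modules in infinitely
many variables \cite[\S 3]{ss}; see also \cite{dubsky}. The paper
\cite{ss} quotes the nonvanishing of composites from \cite{olver,sw}.
Viewing a fiber as a module over an abelian nilradical is the basic
device of \cite{bk,or}, and the resulting structure on $\Sc_\lambda V$
is studied in \cite[Proposition 3.8]{re}. Resolutions of homogeneous
bundles supported on boxes and staircases, which are close in spirit to
Section~\ref{sec:several}, appear for $\mathbf{P}^2$ and $\mathbf{P}^3$
in \cite{or2,rubei}. We do not know an earlier source for the proof of
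Lemma~\ref{compose} given here, or for Theorem~\ref{several}.

\section{Background.}

Section~\ref{sec:notation} fixes notation, and
Section~\ref{sec:compose} proves the lemma on which the rest depends.

\subsection{Partitions and equivariant modules.} \label{sec:notation}

A {\bf partition} is a weakly decreasing element of $\N^n$. For
$\lambda,\mu\in\N^n$, put $|\lambda|=\sum_j\lambda_j$ and
$\lambda_{n+1}=0$, and write $\lambda\supseteq\mu$ if
$\lambda_j\ge\mu_j$ for all $j$. Write $\lambda\succeq\mu$ if
\begin{equation} \label{interlace}
  \lambda_{j+1}\le\mu_j\le\lambda_j \qquad (1\le j\le n).
\end{equation}
This forces $\lambda$ and $\mu$ to be partitions. It is the relation
$(\lambda,\mu)\in\mathrm{VS}$ of \cite{sw}, where $\lambda_j$ is drawn
as the $j$th column of a diagram. It is not transitive.

An {\bf equivariant module} is an $A$-module with a compatible rational
action of $\GL(V)$, and $\Hom$ denotes equivariant $A$-linear maps. We
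grade these modules by the action of the scalar matrices, so all such
maps have degree $0$. For a partition $\lambda$, let $\Sc_\lambda V$ be
the irreducible representation of highest weight $\lambda$, and set
\[
P_\lambda=A\otimes\Sc_\lambda V .
\]
This module is generated in degree $|\lambda|$. If $\lambda\in\N^n$ is
not a partition, set $P_\lambda=0$.

For a partition $\lambda$ we have
$\Hom(P_\lambda,M)=\Hom_{\GL(V)}(\Sc_\lambda V,M)$. By semisimplicity,
$P_\lambda$ is therefore projective among equivariant modules, and
exactness of a complex of sums of modules $P_\mu$ can be tested with
the functors $\Hom(P_\lambda,-)$. Pieri's formula
\cite[Corollary 2.3.5]{weyman} says that $P_\mu$ is the direct sum of
the $\Sc_\lambda V$ with $\lambda\succeq\mu$, each taken once. In other
words,
\begin{equation} \label{pieri}
  \dim\Hom(P_\lambda,P_\mu)=
  \begin{cases} 1 & \text{if } \lambda\succeq\mu,\\
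    0 & \text{otherwise.} \end{cases}
\end{equation}

\subsection{Composing Pieri maps.} \label{sec:compose}

\begin{lemma}[Olver] \label{compose}
  One can choose maps $\phi_{\lambda,\mu}\colon P_\lambda\to P_\mu$, for
  all $\lambda\supseteq\mu$ in $\N^n$, so that $\phi_{\lambda,\mu}\ne0$
  whenever $\lambda\succeq\mu$, and
  \begin{equation} \label{monomial}
    \phi_{\mu,\nu}\,\phi_{\lambda,\mu}=\phi_{\lambda,\nu}
    \qquad (\lambda\supseteq\mu\supseteq\nu).
  \end{equation}
\end{lemma}

\begin{proof}
  We use induction on $n$. For $n=0$, take the identity of $K$. For
  $n>0$, choose a basis $x_1,\dots,x_n$ of $V$, and put
  $W=\langle x_2,\dots,x_n\rangle$. For a partition $\lambda$, write
  $\lambda'=(\lambda_2,\dots,\lambda_n)$ and
  $P'_{\lambda'}=\Sym(W)\otimes\Sc_{\lambda'}W$. Let
  $\phi'_{\lambda',\mu'}$ be the maps already chosen for $W$.

  The operators $x_j\,\partial/\partial x_1$ with $j\ge2$ span an abelian
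  Lie subalgebra $\mathfrak n\subset\mathfrak{gl}(V)$, which is
  isomorphic to $W$ as a representation of $\GL(W)$. Its action makes
  $\Sc_\lambda V$ a $\GL(W)$-equivariant module over
  $U(\mathfrak n)=\Sym(W)$. Under $\GL(W)$, a highest weight vector of
  $\Sc_\lambda V$ generates a copy of $\Sc_{\lambda'}W$. Every negative
  root vector lies in $\mathfrak n$ or in $\mathfrak{gl}(W)$, so by the
  Poincar\'e--Birkhoff--Witt theorem this copy generates $\Sc_\lambda V$
  over $U(\mathfrak n)$. We may therefore fix, for each partition
  $\lambda$, a surjection of equivariant $\Sym(W)$-modules
  \[
  \pi_\lambda\colon P'_{\lambda'}\to\Sc_\lambda V .
  \]

  A map $f\in\Hom(P_\lambda,P_\mu)$ is a matrix of polynomials. Let
  $\ol f\colon\Sc_\lambda V\to\Sc_\mu V$ be its value at the point
  $(x_1,\dots,x_n)=(1,0,\dots,0)$. Evaluation respects composition. The
  point is fixed by $\GL(W)$, and the vector fields in $\mathfrak n$
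  vanish there, so $\ol f$ is a map of equivariant $\Sym(W)$-modules. The
  $\GL(V)$-orbit of the point is dense, so $\ol f=0$ implies $f=0$. Since
  $\pi_\lambda$ is surjective, {\it $f$ is determined by
  $\ol f\,\pi_\lambda$}.

  Suppose that $\lambda\succeq\mu$, and take $f\ne0$. As $P'_{\lambda'}$
  is projective, the nonzero map $\ol f\,\pi_\lambda$ lifts through
  $\pi_\mu$ to a map $P'_{\lambda'}\to P'_{\mu'}$. By \eqref{pieri} for
  $W$, the lift is a nonzero multiple of $\phi'_{\lambda',\mu'}$.
  Rescaling $f$, we get a nonzero map $\phi_{\lambda,\mu}$ with
  \[
  \ol{\phi_{\lambda,\mu}}\;\pi_\lambda=\pi_\mu\,\phi'_{\lambda',\mu'} .
  \]
  If $\lambda\not\succeq\mu$, put $\phi_{\lambda,\mu}=0$.

  Now let $\lambda\supseteq\mu\supseteq\nu$. If $\lambda\not\succeq\nu$,
  both sides of \eqref{monomial} vanish by \eqref{pieri}. If
  $\lambda\succeq\nu$, then
  $\mu_{j+1}\le\lambda_{j+1}\le\nu_j\le\mu_j\le\lambda_j$ for all $j$, so
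  $\lambda\succeq\mu$ and $\mu\succeq\nu$. Hence
  \[
  \ol{\phi_{\mu,\nu}\,\phi_{\lambda,\mu}}\;\pi_\lambda
  =\pi_\nu\,\phi'_{\mu',\nu'}\,\phi'_{\lambda',\mu'}
  =\pi_\nu\,\phi'_{\lambda',\nu'}
  =\ol{\phi_{\lambda,\nu}}\;\pi_\lambda ,
  \]
  which proves \eqref{monomial}.
\end{proof}

We fix such maps for the rest of the paper. By \eqref{pieri}, every
Pieri map is a scalar multiple of one of them.

\section{Resolutions for the general linear group.}

Section~\ref{sec:one} proves the main theorem.
Section~\ref{sec:several} treats several relations, and
Section~\ref{sec:examples} contains two examples.

\subsection{The cokernel of one Pieri map.} \label{sec:one}

Let $\beta\succeq\alpha$ with $\beta\ne\alpha$, and let $c_1<\dots<c_m$
be the indices $c$ with $\beta_c>\alpha_c$. For
$J\subseteq\{2,\dots,n\}$, define $\beta(J)\in\N^n$ by
\[
\beta(J)_j=\begin{cases} \alpha_{j-1}+1 & \text{if } j\in J,\\
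  \beta_j & \text{if } j\notin J. \end{cases}
\]
Since $\beta_j\le\alpha_{j-1}$, enlarging $J$ strictly enlarges
$\beta(J)$. Call $J$ {\bf admissible} if $\beta(J)$ is a partition.

This agrees with the definition in \cite[\S 2.2]{sw}. Indeed, the
inequality $\beta(J)_{j-1}\ge\beta(J)_j$ is automatic for $j\notin J$.
For $j\in J$, it holds exactly when $j-1\in J$ or
$\beta_{j-1}>\alpha_{j-1}$. So the admissible sets are the unions of
intervals $\{c_i+1,\dots,j\}$. For such a set, $\beta(J)$ is the smallest
partition containing $\beta$ and the critical boxes
$(\alpha_{j-1}+1,j)$, $j\in J$.

Define
\[
\FF(\alpha;\beta)_0=P_\alpha,\qquad
\FF(\alpha;\beta)_i=\bigoplus_{\substack{J\subseteq\{2,\dots,n\}\\
    \#J=i-1}}P_{\beta(J)}\quad(i\ge1).
\]
Only the admissible sets contribute. Put $\partial_1=\phi_{\beta,\alpha}$.
For $i\ge2$, define $\partial_i$ on the summand indexed by
$J=\{j_1<\dots<j_{i-1}\}$ to be
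\begin{equation} \label{differential}
  \sum_{s=1}^{i-1}(-1)^{s-1}\phi_{\beta(J),\,\beta(J\setminus\{j_s\})} .
\end{equation}

\begin{theorem}[Sam--Weyman] \label{main}
  With these differentials, $\FF(\alpha;\beta)_\bullet$ is an equivariant
  minimal graded free resolution of $\coker\phi_{\beta,\alpha}$. Its
  length is $n+1-c_1$.
\end{theorem}

\begin{proof}
  By \eqref{monomial}, the terms of $\partial_i\partial_{i+1}$ cancel in
  pairs for $i\ge2$, as they do in a Koszul complex. The components of
  $\partial_1\partial_2$ are the maps $\phi_{\beta(\{j\}),\alpha}$, which
  vanish because $\beta(\{j\})_j>\alpha_{j-1}$. So we have a complex, and
  the entries of its differentials have positive degree. The largest
  admissible set is $\{c_1+1,\dots,n\}$, which gives the length.

  Fix a partition $\lambda$. We must show that
  $E_\bullet=\Hom(P_\lambda,\FF(\alpha;\beta)_\bullet)$ is exact in
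  positive degrees. Let $\JJ=\{J\mid\lambda\succeq\beta(J)\}$. By
  \eqref{pieri}, the maps $e_J=\phi_{\lambda,\beta(J)}$ with $J\in\JJ$
  form a basis of $E_{\ge1}$. Put $e_J=0$ for $J\notin\JJ$. For nonempty
  $J\in\JJ$, equation \eqref{monomial} gives
  $\partial e_J=\sum_s(-1)^{s-1}e_{J\setminus\{j_s\}}$.

  Suppose first that $\lambda_j\le\alpha_{j-1}$ for all $j\ge2$. Then
  $\JJ$ contains no nonempty set. If $\emptyset\in\JJ$, then
  $\lambda\supseteq\alpha$, so $\lambda\succeq\alpha$ and
  $\partial e_\emptyset=\phi_{\lambda,\alpha}\ne0$. Thus $E_\bullet$ is
  exact in positive degrees.

  Otherwise $E_0=0$. Let $j\ge2$ be the largest index with
  $\lambda_j>\alpha_{j-1}$. Then
  \[
  \lambda_{j+1}\le\alpha_j\le\beta_j<\alpha_{j-1}+1\le\lambda_j ,
  \]
  so both possible values of $\beta(J)_j$ satisfy the $j$th condition in
  \eqref{interlace}. The other conditions do not depend on whether
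  $j\in J$. Hence, for $j\notin J$, we have $J\in\JJ$ if and only if
  $J\cup\{j\}\in\JJ$. The $e_J$ with $j\notin J$ span a subcomplex, and
  the component $e_{J\cup\{j\}}\mapsto\pm e_J$ of $\partial$ maps the span
  of the remaining basis vectors bijectively onto it. So $E_\bullet$ is
  the mapping cone of an isomorphism, and is exact.
\end{proof}

If $\beta$ and $\alpha$ differ only in the first coordinate, the
admissible sets are $\emptyset$ and the intervals $\{2,\dots,i\}$. We
then recover the pure resolutions of \cite{olver,efw}.

\subsection{Several Pieri maps and monomial ideals.} \label{sec:several}

Let $\beta^1,\dots,\beta^r$ be partitions with $\beta^i\succeq\alpha$ and
$\beta^i\ne\alpha$. Let $c$ be the first coordinate in which some
$\beta^i$ differs from $\alpha$, and put
\[
M=\coker\Big(\bigoplus_{i=1}^r P_{\beta^i}\to P_\alpha\Big),
\]
where each component is a Pieri map. Give $R=K[t_1,\dots,t_n]$ its
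$\Z^n$-grading, and consider the monomial ideal
\[
I=\big(t^{\beta^i-\alpha}\mid 1\le i\le r\big)
 +\big(t_j^{\,\alpha_{j-1}-\alpha_j+1}\mid 2\le j\le n\big).
\]
Let $\LL_\bullet$ be the minimal $\Z^n$-graded free resolution of
$N=(R/I)(-\alpha)$, with a choice of homogeneous bases. Replace each
summand $R(-\mu)$ by $P_\mu$, and each matrix entry $a\,t^{\mu-\nu}$,
where $a\in K$, by $a\,\phi_{\mu,\nu}$. By \eqref{monomial}, the result
is a complex, which we call $\Phi(\LL)_\bullet$.

\begin{theorem} \label{several}
  The complex $\Phi(\LL)_\bullet$ is an equivariant minimal graded free
  resolution of $M$, of length at most $n+1-c$. In particular, for each
  partition $\lambda$, the multiplicity of $\Sc_\lambda V$ in
  $\Tor_i^A(M,K)$ is $\dim\Tor_i^R(R/I,K)_{\lambda-\alpha}$.
\end{theorem}

\begin{proof}
  Minimality is inherited from $\LL_\bullet$. The image of the first
  differential is $\sum\im\phi_{\mu,\alpha}$, where $t^{\mu-\alpha}$ runs
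  over the minimal generators of $I$. By \eqref{monomial}, we may use any
  set of monomial generators instead. The powers
  $t_j^{\,\alpha_{j-1}-\alpha_j+1}$ give zero maps, so the cokernel is $M$.

  Fix a partition $\lambda$, and let
  $\mathfrak a=(t_j^{\,\lambda_j-\lambda_{j+1}+1}\mid 1\le j\le n)$. The
  degree $\lambda$ part of $(R/\mathfrak a)(-\mu)$ has basis
  $t^{\lambda-\mu}$ if $\lambda\succeq\mu$, and is zero otherwise. So
  $\phi_{\lambda,\mu}\mapsto t^{\lambda-\mu}$ defines an isomorphism of
  complexes
  \[
  \Hom(P_\lambda,\Phi(\LL)_\bullet)\cong
  (\LL_\bullet\otimes_R R/\mathfrak a)_\lambda .
  \]
  The $i$th homology of the right side is
  $\Tor_i^R(N,R/\mathfrak a)_\lambda$. Resolving $R/\mathfrak a$ by its
  Koszul complex, we see that this is a subquotient of
  $\bigoplus N_{\lambda^J}$. Here $J$ runs over the $i$-element subsets
  of $\{1,\dots,n\}$, and $\lambda^J$ is obtained from $\lambda$ by
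  replacing $\lambda_j$ with $\lambda_{j+1}-1$ for each $j\in J$. If
  $J\ne\emptyset$, then $\lambda^J$ is not a partition, as one sees at
  $j=\max J$. But $N_\mu\ne0$ implies $\mu\succeq\alpha$, so $N$ is
  nonzero only in degrees that are partitions. This proves exactness for
  $i>0$.

  Finally, $\LL_\bullet$ is the tensor product of a minimal resolution
  involving only $t_c,\dots,t_n$ with the Koszul complex on the powers
  $t_j^{\,\alpha_{j-1}-\alpha_j+1}$, $2\le j<c$. Suppose that a basis
  element of degree $\mu$ involves one of these Koszul generators, and
  take the least such $j$. Then $\mu_{j-1}=\alpha_{j-1}<\mu_j$, so
  $P_\mu=0$. The bound now follows from Hilbert's syzygy theorem for
  $K[t_c,\dots,t_n]$.
\end{proof}

Following \cite{sw}, we call the minimal resolution of $M$ a {\bf Pieri
  resolution}, and denote it by $\FF(\alpha;\beta)_\bullet$ for any $r$.
The next case is the one treated, with a different indexing, in
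\cite[Corollary 2.10]{sw}.

\begin{corollary}
  Suppose that $\beta^i$ differs from $\alpha$ only in coordinate $c_i$,
  and that the $c_i$ are distinct. Let
  $S=\{c_1,\dots,c_r\}\cup\{2,\dots,n\}$. Put
  $\gamma_{c_i}=\beta^i_{c_i}$, and $\gamma_j=\alpha_{j-1}+1$ for the
  other $j\in S$. Then
  \[
  \FF(\alpha;\beta)_k=\bigoplus_{J\subseteq S,\ \#J=k}P_{\alpha[J]},
  \]
  where $\alpha[J]$ is obtained from $\alpha$ by replacing $\alpha_j$
  with $\gamma_j$ for each $j\in J$.
\end{corollary}

\begin{proof}
  Here $I=(t_j^{\,\gamma_j-\alpha_j}\mid j\in S)$, so $\LL_\bullet$ is a
  Koszul complex.
\end{proof}

\begin{remark}
  For completeness, we recall how \cite[Theorem 2.7]{sw} resolves $M$ by
  an iterated mapping cone of the complexes of Theorem~\ref{main}. By
  Lemma~\ref{compose}, the image of $\phi_{\mu,\nu}$ is the sum of the
  $\Sc_\lambda V\subset P_\nu$ with $\lambda\supseteq\mu$. Discard
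  redundant relations, suppose that $r>1$, and let $\beta^1$ be
  lexicographically largest. Let $M'$ be the quotient of $P_\alpha$
  defined by $\beta^2,\dots,\beta^r$. The kernel of $M'\to M$ is then the
  quotient of $P_{\beta^1}$ defined by the coordinatewise maxima
  $\beta^1\cup\beta^i$, $i\ge2$, and by the $\beta^1(\{j\})$ with $\{j\}$
  admissible. All of these agree with $\beta^1$ in the first $c$
  coordinates. Induction on $n-c$, and then on $r$, resolves the kernel in
  length at most $n-c$ and $M'$ in length at most $n+1-c$. The mapping
  cone resolves $M$ in length at most $n+1-c$.
\end{remark}

\subsection{Examples.} \label{sec:examples}

In the displays below, a partition $\lambda$ stands for $P_\lambda$.

\begin{eg}
  Take $n=3$, $\alpha=(2,1,0)$, and $\beta=(3,2,0)$. Every subset of
  $\{2,3\}$ is admissible, and Theorem~\ref{main} gives
  \[
  0\to(3,3,2)\xrightarrow{\binom{-\phi}{\phi}}(3,3,0)\oplus(3,2,2)
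  \xrightarrow{(\phi\ \ \phi)}(3,2,0)\xrightarrow{\ \phi\ }(2,1,0).
  \]
\end{eg}

\begin{eg}
  Take $n=4$, $\alpha=(4,2,1,0)$, $\beta^1=(5,3,1,0)$, and
  $\beta^2=(5,2,2,0)$. In \cite[Example 2.21]{sw} the mapping cone for
  this module is not minimal, and the cancellations are found by
  computer. We have $I=I'+(t_4^2)$, where
  $I'=(t_1t_2,\,t_1t_3,\,t_2^3,\,t_3^2)$. The ideal $I'$ has four first
  syzygies, in the degrees of $t_1t_2t_3$, $t_1t_2^3$, $t_1t_3^2$, and
  $t_2^3t_3^2$, and one second syzygy, in the degree of
  $t_1t_2^3t_3^2$. Tensor with the Koszul complex on $t_4^2$, add
  $\alpha$ to all degrees, and keep the partitions. The result is
  \[
  0\to(5,5,3,2)\to
  \begin{array}{c}(5,5,3,0)\\ \oplus\,(5,3,2,2)\end{array}\to
  \begin{array}{c}(5,3,2,0)\\ \oplus\,(5,5,1,0)\\
    \oplus\,(5,2,2,2)\end{array}\to
  \begin{array}{c}(5,3,1,0)\\ \oplus\,(5,2,2,0)\end{array}\to(4,2,1,0),
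  \]
  in agreement with that computation.
\end{eg}

\section{Resolutions for orthogonal and symplectic groups.}
\label{sec:classical}

Section~\ref{sec:setup} recalls the construction of \cite[\S 3.2]{sw}
and states the theorem, which is proved in Section~\ref{sec:minimal}.
The proof does not use the decomposition of the terms into irreducible
representations. We work that out afterwards, in
Section~\ref{sec:terms}.

\subsection{Notation and setup.} \label{sec:setup}

Let $G$ be the split group $\SO(2n+1)$, $\Sp(2n)$, or $\SO(2n)$, of type
$\mathrm B_n$, $\mathrm C_n$, or $\mathrm D_n$, and let $F$ be its vector
representation. From now on $A=\Sym(F)$. The positive roots are
$\eps_i\pm\eps_j$ for $i<j$, together with the $\eps_i$ in type B and the
$2\eps_i$ in type C. Their half sum $\rho$ has $i$th coordinate
$n-i+\frac12$, $n-i+1$, or $n-i$, respectively. Write $V_\eta$ for the
irreducible representation of $G$ of highest weight $\eta$.

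Let $X$ be the $G$-orbit of the standard $n$-dimensional isotropic
subspace of $F$. Let $\RR$ be the tautological subbundle on $X$, let
$\RR^\vee$ be its orthogonal complement, and put
$\QQ=(F\otimes\OO_X)/\RR^\vee\cong\RR^*$. In types C and D we have
$\RR^\vee=\RR$. In type B we have $\RR^\vee/\RR\cong\OO_X$, which gives
exact sequences
\begin{equation} \label{typeBsequence}
  0\to\lw m\RR\to\lw m\RR^\vee\to\lw{m-1}\RR\to0 .
\end{equation}
We quote two standard results. For the first, see
\cite[\S II.5]{jantzen} or \cite[\S 4.3]{weyman}.

\begin{theorem}[Bott] \label{bott}
  Let $\nu\in\Z^n$ be weakly decreasing. If $\nu+\rho$ is orthogonal to a
  root, then $\Sc_\nu\QQ$ has no cohomology. Otherwise, let $\ell$ be the
  number of positive roots that pair negatively with $\nu+\rho$, and let
  $\eta$ be the dominant weight with $\eta+\rho$ in the Weyl group orbit
  of $\nu+\rho$. Then $\Hs^\ell(X;\Sc_\nu\QQ)=V_\eta^*$, and the other
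  cohomology groups vanish.
\end{theorem}

For a partition $\lambda$, define the $A$-module
\[
\Gamma_\lambda=\Hs^0(X;\Sym(\QQ)\otimes\Sc_\lambda\QQ),
\]
graded so that $\Hs^0(X;\Sc_\lambda\QQ)$ has degree $|\lambda|$. By
Pieri's formula and Theorem~\ref{bott}, the sheaf
$\Sym(\QQ)\otimes\Sc_\lambda\QQ$ has no higher cohomology. The second
result, the geometric technique \cite[Theorems 5.1.2 and
5.4.1]{weyman}, then says that $\Gamma_\lambda$ is finitely generated and
that there are $G$-equivariant isomorphisms
\begin{equation} \label{geometric}
  \Tor_k^A(\Gamma_\lambda,K)_{|\lambda|+k+j}\cong
  \Hs^j(X;\lw{k+j}\RR^\vee\otimes\Sc_\lambda\QQ)\qquad(j,k\in\Z).
\end{equation}
Let $\GG(\lambda)_\bullet$ be the minimal free resolution of
$\Gamma_\lambda$.

Take a Pieri resolution $\FF(\alpha;\beta)_\bullet$, with any number of
relations. Substitute $\QQ$ for $V$ and take global sections. This gives
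a complex $C_\bullet$ of graded $A$-modules in which each $P_\lambda$ has
become $\Gamma_\lambda$. It is acyclic, because
$\FF(\alpha;\beta)_\bullet\to M\to0$ is split exact as a complex of
representations of $\GL(V)$. Put $M(\alpha;\beta)=\Hs_0(C_\bullet)$.
Since $\FF(\alpha;\beta)_\bullet$ is minimal, every nonzero component
$\Gamma_\lambda\to\Gamma_\mu$ of the differential has
$|\lambda|-|\mu|\ge1$. The component is {\bf linear} if equality holds.

The {\bf iterated mapping cone} is built as follows. Let $\GG^p$ be the
sum of the $\GG(\lambda)_\bullet$ over the summands $\Gamma_\lambda$ of
$C_p$, and let $[q]$ raise homological degrees by $q$. Start with
$\TT^0=\GG^0$. Suppose that $\TT^{p-1}$ is a free complex with a
quasi-isomorphism to the subcomplex $C_{\le p-1}$. The complex $C_{\le p}$
is the cone of the differential $C_p[p-1]\to C_{\le p-1}$. Lift this map
equivariantly, up to homotopy, to
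\[
u_p\colon\GG^p[p-1]\to\TT^{p-1},
\]
and let $\TT^p$ be the cone of $u_p$. It has a quasi-isomorphism to
$C_{\le p}$. Let $\TT$ be the last of these complexes.

\begin{theorem}[Sam--Weyman] \label{classical}
  The complex $\TT$ is an equivariant graded free resolution of
  $M(\alpha;\beta)$. In type {\rm C} it is always minimal. In types
  {\rm B} and {\rm D} it is minimal provided that the differential of
  $C_\bullet$ has no linear component.
\end{theorem}

\subsection{Minimality.} \label{sec:minimal}

Put $h=0$ in type C, and $h=1$ in types B and D.

\begin{lemma} \label{regularity}
  The module $\Tor_k^A(\Gamma_\lambda,K)$ is concentrated in degrees $d$
  with $|\lambda|+k\le d\le|\lambda|+k+h$.
\end{lemma}

\begin{proof}
  By \eqref{geometric} and \eqref{typeBsequence}, it suffices to show
  that $\lw m\RR\otimes\Sc_\lambda\QQ$ has no cohomology above degree $h$.
  Since $\RR=\QQ^*$, Pieri's formula for exterior powers
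  \cite[Corollary 2.3.5]{weyman} writes this bundle as
  $\bigoplus\Sc_\nu\QQ$. The sum is over the weakly decreasing $\nu$
  obtained by subtracting $1$ from $m$ distinct coordinates of $\lambda$.
  Thus $\nu+\rho$ is strictly decreasing, and its $i$th coordinate is at
  least $\rho_i-1$.

  In type C, it follows that no positive root pairs negatively with
  $\nu+\rho$. In type B only $\eps_n$ can do so, and it does exactly when
  $\nu_n=-1$. In type D only $\eps_{n-1}+\eps_n$ can do so, and it does
  exactly when $\nu_{n-1}=\nu_n=-1$. Now apply Theorem~\ref{bott}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classical}]
  The complex $\TT$ is free and quasi-isomorphic to $C_\bullet$, so it
  resolves $M(\alpha;\beta)$. In every type, the hypothesis for
  minimality says that each nonzero component
  $\Gamma_\lambda\to\Gamma_\mu$ has $|\lambda|-|\mu|\ge1+h$.

  Assume by induction that $\TT^{p-1}$ is minimal. Then $u_p\otimes K$ is
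  the map
  \[
  \Tor_k^A(C_p,K)\to\Tor_{k+p-1}^A(C_{\le p-1},K)\qquad(k\ge0)
  \]
  induced by the differential, where $\Tor$ of a complex means the
  homology of its derived tensor product with $K$. We must show that this
  map is zero.

  Fix a summand $\Gamma_\lambda$ of $C_p$. For $1\le s\le p$, let
  $D_{p-s}$ be the sum of the summands $\Gamma_\mu$ of $C_{p-s}$ with
  $|\mu|\le|\lambda|-s(1+h)$. By the hypothesis, $D_\bullet$ is a
  subcomplex of $C_{\le p-1}$ that contains the image of $\Gamma_\lambda$.
  So on $\Tor_k^A(\Gamma_\lambda,K)$ our map factors through
  $\Tor_{k+p-1}^A(D_\bullet,K)$. The latter is filtered by subquotients of
  the modules $\Tor_{k+s-1}^A(D_{p-s},K)$. By Lemma~\ref{regularity}, these
  lie in degrees at most
  \[
  |\lambda|-s(1+h)+(k+s-1)+h=|\lambda|+k-1-(s-1)h<|\lambda|+k .
  \]
  But $\Tor_k^A(\Gamma_\lambda,K)$ lies in degrees at least $|\lambda|+k$.
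  Hence the map is zero, and $\TT^p$ is minimal.
\end{proof}

\subsection{The terms.} \label{sec:terms}

We have $\TT_i=\bigoplus_{p+k=i}\GG^p_k$, so it remains to describe
$\GG(\lambda)_\bullet$. The following formulas are equivalent to those of
\cite[\S\S 3.3--3.5]{sw}. Fix a partition $\lambda$. Let $U_m$ be the sum
of the $V_\nu^*$ over the dominant weights $\nu$ of $G$ obtained by
subtracting $1$ from $m$ distinct coordinates of $\lambda$. Put $U_m=0$
for $m<0$.

\begin{proposition}[Sam--Weyman]
  The module $\GG(\lambda)_k$ is the direct sum of
  $A(-|\lambda|-k)\otimes U_k$ and
  \[
  \begin{cases}
    A(-|\lambda|-k)\otimes U_{k-1}
      & \text{in type {\rm B} if } \lambda_n>0,\\
    A(-|\lambda|-k-1)\otimes U_{k-1}
      & \text{in type {\rm B} if } \lambda_n=0,
        \text{ and in type {\rm D} if } \lambda_{n-1}=0,\\
    0 & \text{otherwise.}
  \end{cases}
  \]
\end{proposition}

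\begin{proof}
  We continue the proof of Lemma~\ref{regularity}. By
  Theorem~\ref{bott}, $\Hs^0(X;\lw m\RR\otimes\Sc_\lambda\QQ)=U_m$. A
  weight $\nu$ can contribute to $\Hs^1$ only if it ends in $-1$ (type B)
  or in $-1,-1$ (type D). Reflecting $\nu+\rho$ in the root found there
  replaces these entries of $\nu$ by zeros. The resulting weight is
  dominant unless the preceding entry is $-1$, in which case $\nu+\rho$
  is orthogonal to a root. So $\Hs^1(X;\lw m\RR\otimes\Sc_\lambda\QQ)$ is
  $U_{m-1}$ in type B if $\lambda_n=0$, is $U_{m-2}$ in type D if
  $\lambda_{n-1}=0$, and is zero otherwise. By \eqref{geometric} and
  \eqref{typeBsequence}, this settles every case except type B with
  $\lambda_n=0$.

  In that case, put $H^j=\Hs^j(X;\lw m\RR^\vee\otimes\Sc_\lambda\QQ)$. Then
  \eqref{typeBsequence} gives an exact sequence
  \[
  0\to U_m\to H^0\to U_{m-1}\xrightarrow{\ \delta\ }U_{m-1}\to H^1\to
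  U_{m-2}\to0 ,
  \]
  and we need $\delta$ to be bijective for $m\ge1$. Compute the left side
  of \eqref{geometric} with the Koszul resolution of $K$. This shows that
  $H^1$ is a subquotient of
  $\lw{m-1}F\otimes(\Gamma_\lambda)_{|\lambda|+1}$. Representations in type
  B are self-dual, so the second factor is a sum of representations
  $V_\mu$ with $|\mu|=|\lambda|+1$. Each highest weight in
  $\lw{m-1}F\otimes V_\mu$ is $\mu$ plus a weight of $\lw{m-1}F$, and so has
  coordinate sum at least $|\lambda|-m+2$. The highest weights in
  $U_{m-1}$ have coordinate sum $|\lambda|-m+1$. Therefore
  $U_{m-1}\to H^1$ is zero. So $\delta$ is surjective, and hence
  bijective.
\end{proof}

\end{document}
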